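# Nonlinear Euler buckling and post-buckling of prisms of arbitrary cross-section

Claude

*Autonomous unpublished manuscript*

**Abstract.** The axial compression of a long isotropic hyperelastic prism between lubricated platens is studied in three-dimensional nonlinear elasticity. For any cross-section, and for compressible and incompressible solids, the first critical load is shown to be a convergent series in $1/L^2$, and two corrections to Euler's formula are obtained. The second involves a fourth-order constant that is absent from the formula of Goriely, Vandiver and Destrade. For smooth sections buckling in a plane of symmetry, the amplitude equation is derived together with its first three-dimensional correction, which is governed by the law of pure bending. All these coefficients are found in closed form for incompressible tubes.

## 1 Introduction

According to Euler, a column of length $L$ with guided ends, Young's modulus $E$ and second moment of area $I$ buckles under the load
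$$N_E=EI\epsilon^2,\qquad \epsilon=\pi/L.$$
His elastica also predicts what happens next: a small deflection of amplitude $a$ requires the load $N\simeq N_E(1+\epsilon^2a^2/8)$. Both laws are limits for infinite slenderness, and their corrections must come from the three-dimensional theory.

Most work on the *critical load* rests on Wilkes's Bessel-function solution for circular tubes [1], from which Fosdick and Shield recovered Euler's formula [2]. Goriely, Vandiver and Destrade [3] expanded this solution to obtain two corrections for Mooney–Rivlin tubes, and expressed them with the constants of third-order elasticity. De Pascalis, Destrade and Goriely [4] found the first correction for compressible solid cylinders. For simply connected sections, Scherzinger and Triantafyllidis [5] reached the first correction by a formal multiple-scale expansion.

The *post-buckling* problem was left open in [3]. It has since been treated for plane-strain columns by Chen and Jin [6], and for tubes by Dai et al. [7], with a reduced model, and by Zhou, Chen and Jin [8], who mapped continuous, snap-through and snap-back responses. In rod theory, the influence of constitutive nonlinearity on the branch is classical [9]. We know of no explicit three-dimensional correction to the factor $1/8$ for general sections and materials.

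We have three aims. First, we prove that the first critical load has a convergent expansion for every section, with or without holes, and we compute it to the second correction. Second, we obtain that correction in closed form for a tube of an arbitrary incompressible solid, which shows that the last term in [3] does not hold in general. Third, we derive the corrected amplitude equation. For this last step we borrow the idea of slaving the cross-section to a rod from Mielke [10] and from Audoly and Lestringant [11].

## 2 Large deformation

The prism occupies $\Omega\times(0,L)$, with coordinates $X=(X_1,X_2)$ and $Z$. The section $\Omega$ is bounded, connected and Lipschitz. Averages over $\Omega$ are written $\langle\cdot\rangle$, and $\langle X\rangle=0$. The matrix $J=\langle X\otimes X\rangle$ has eigenvalues $j\le j'$, and $I=|\Omega|j$.

The solid is homogeneous and isotropic, and may be incompressible. Its strain energy $W$ is analytic near the stress-free reference state, where the shear and bulk moduli are positive.

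Flat lubricated platens apply a dead load $N$, and the lateral surface is free. The homogeneous solution has stretches $(\lambda_\perp,\lambda_\perp,\lambda)$. The function $\lambda_\perp(\lambda)$ solves $W_1=0$, where subscripts denote derivatives with respect to the stretches; for an incompressible solid $\lambda_\perp=\lambda^{-1/2}$. With $\hat W(\lambda)=W(\lambda_\perp,\lambda_\perp,\lambda)$ we have $N=-|\Omega|\hat W'$ and $E=\hat W''(1)$. We set
$$\alpha_3=\frac{\hat W'''(1)}{E},\qquad \alpha_4=\frac{\hat W''''(1)}{E},\qquad q=\frac{N}{E|\Omega|},$$
so that $\lambda=1-q-\alpha_3q^2/2+O(q^3)$.

## 3 Instability

### 3.1 Governing equations

Let $(u_\perp,u_3)$ be an incremental displacement, $\nabla^s$ the symmetric in-plane gradient, and dev the two-dimensional deviator. In terms of the instantaneous moduli [12], the second variation of the energy per unit current volume is
$$2\mu_\perp|\mathrm{dev}\nabla^su_\perp|^2+K(\mathrm{div}\,u_\perp+2\nu\,\partial_3u_3)^2+Y(\partial_3u_3)^2+G|\nabla u_3+\partial_3u_\perp|^2-P|\partial_3u_\perp|^2. \tag{3.1}$$
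Here $\mu_\perp=\mathcal A_{01212}$, $K=\lambda_\perp(W_{11}+W_{12})\lambda_\perp/(2\lambda\lambda_\perp^2)$, and
$$P=-\frac{\hat W'}{\lambda_\perp^2},\qquad Y=\frac{\lambda\hat W''}{\lambda_\perp^2},\qquad \nu=-\frac{\lambda\lambda_\perp'}{\lambda_\perp},\qquad G=\frac{P\lambda_\perp^2}{\lambda_\perp^2-\lambda^2}.$$
The normal terms follow by completing the square. The shear terms follow from $\mathcal A_{01313}=G$, $\mathcal A_{03131}=G-P$ and the vanishing of the lateral stress. For an incompressible solid $\nu=1/2$, and we write $K=\infty$ to mean that the second term is replaced by a constraint.

All coefficients, with $1/K$ in place of $K$, are analytic in $\lambda$. At $\lambda=1$, $Y=E$, $G=\mu_\perp=\mu$ is the shear modulus, and $\nu$ is Poisson's ratio.

### 3.2 Boundary conditions and solutions

The end faces remain plane. Apart from a uniform axial strain, every increment is therefore a sum of the orthogonal modes
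$$u_\perp=v(X)\cos kz,\qquad u_3=k\lambda_\perp w(X)\sin kz,\qquad k=\frac{m\pi}{\lambda L},$$
where $z=\lambda Z$. The part with $m=0$, including the uniform strain, has positive energy except on rigid motions. For $m\ge1$ put $t=(k\lambda_\perp)^2=m^2\epsilon^2\lambda_\perp^2/\lambda^2$. The mean of (3.1) is $(\mathcal E_t-Pt\langle|v|^2\rangle)/(2\lambda_\perp^2)$, where
$$\mathcal E_t=\big\langle 2\mu_\perp|\mathrm{dev}\nabla^sv|^2+K(\mathrm{div}\,v+2\nu tw)^2+Yt^2w^2+Gt|\nabla w-v|^2\big\rangle .$$
The mode is stable when $P<P_*(t)=\min\mathcal E_t/(t\langle|v|^2\rangle)$. The minimum is attained, by Korn's inequality and compactness.

Short waves are uniformly stable: for each $t_0>0$ there is $C>0$ such that
$$P_*(t)\ge C\qquad\text{for } t\ge t_0 \text{ and } \lambda \text{ near } 1. \tag{3.2}$$
To see this, consider the field $(v\cos\sqrt t\,z,\ \sqrt t\,w\sin\sqrt t\,z)$ on a piece of the prism made of whole periods, with length between $2\pi/\sqrt{t_0}$ and $4\pi/\sqrt{t_0}$. Korn's inequality holds uniformly on such pieces, and bounds the squared distance of the gradient from a constant matrix by a multiple of $\mathcal E_t$. The gradient component $-\sqrt t\,v\sin\sqrt t\,z$ has zero mean, and (3.2) follows.

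## 4 The mean-deflection method

We now reduce the singular limit $t\to0$ to a regular $2\times2$ problem. Put $P=pt$. Let $\mathbb A\Sigma=\mathrm{dev}\,\Sigma/(2\mu_\perp)+s\,\mathrm{Id}/(2K)$, where $s=\mathrm{tr}\,\Sigma/2$, and introduce scaled stresses by
$$t\,\tau=G(\nabla w-v),\qquad t^2\mathbb A\Sigma=\nabla^sv+\nu tw\,\mathrm{Id}.$$
When $K=\infty$, $s$ is the multiplier of the constraint. The incremental equations are
$$\langle\Sigma:\nabla^s\delta v-(\tau+pv)\cdot\delta v\rangle=0,\qquad \langle\tau\cdot\nabla\delta w+(Yw+2\nu ts)\,\delta w\rangle=0, \tag{4.1}$$
for all $\delta v,\delta w$ in $H^1(\Omega)$.

For a vector $a$, let $d_a$ be the field $(a\cdot X)X-|X|^2a/2$ minus its mean, so that $\nabla^sd_a=(a\cdot X)\,\mathrm{Id}$. Let $X^\perp=(-X_2,X_1)$. For $t\ne0$, any pair $(v,w)$ can be written uniquely as
$$w=a\cdot X+c+t\hat w,\qquad v=a+t(\omega X^\perp-\nu d_a-\nu cX)+t^2\hat v,$$
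where $a=\langle v\rangle$, $c$ and $\omega$ are constants, $\langle\hat w\rangle=0$, and $\hat v$ is orthogonal to the plane rigid motions. The negative powers of $t$ then disappear:
$$\tau=G(\nabla\hat w-\omega X^\perp+\nu d_a+\nu cX-t\hat v),\qquad \mathbb A\Sigma=\nabla^s\hat v+\nu\hat w\,\mathrm{Id}. \tag{4.2}$$

Fix $a$, and impose (4.1) only for test functions with $\langle\delta v\rangle=0$. Together with the trace of the second relation in (4.2), this is a linear system for $(c,\hat w,\omega,\hat v,s)$, whose operator is analytic in $(t,p,\lambda)$. At $t=0$ it is block triangular:

1. The test function $\delta w=1$ determines $c$.
2. The other $\delta w$, together with $\delta v=X^\perp$, determine $(\hat w,\omega)$. The relevant form $G\langle|\nabla\hat w-\omega X^\perp|^2\rangle$ is coercive, because $X^\perp$ is not a gradient.
3. The other $\delta v$ give a plane traction problem for $(\hat v,s)$. It is well posed by Korn's inequality and, when $K=\infty$, by the surjectivity of $\mathrm{div}:H^1\to L^2$.

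The operator is thus invertible at $t=0$. It has an analytic inverse for $|t|\le t_0$, $|p|\le2Ej'$ and $\lambda$ near 1, if $t_0$ is small.

Define the analytic matrix $M(t,p,\lambda)$ by $Ma=-\langle\tau\rangle$. The two equations left aside, with $\delta v$ constant, read $Ma=pa$. Testing one solution against another shows that $M$ is symmetric, for either sign of $t$, and that
$$a\cdot Ma=\big\langle Yw^2+t|\tau|^2/G+t^2\,\Sigma:\mathbb A\Sigma-p|v-a|^2\big\rangle. \tag{4.3}$$
In particular $M=YJ$ at $t=0$, and $\partial_pM=O(t)$. Each ordered eigenvalue of $M$ is therefore a contraction in $p$ and has one fixed point. The lower fixed point is $P_*(t)/t=Yj+O(t)$.

This estimate and (3.2) show that all modes with $m\ge2$ are stable when $L$ is large and $0\le N\le3N_E/2$. For $m=1$ put $q=\epsilon^2n$, so that $p=En\lambda^2/\lambda_\perp^4$. The mode is stable exactly when $\mathcal M-n\,\mathrm{Id}$ is positive definite, where
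$$\mathcal M(\epsilon^2,n)=\frac{\lambda_\perp^4}{E\lambda^2}M,\qquad \mathcal M(0,n)=J.$$
Since $\partial_n\mathcal M=O(\epsilon^2)$, stability is lost at the smaller root of the *bifurcation condition*
$$\det(\mathcal M(\epsilon^2,n)-n\,\mathrm{Id})=0. \tag{4.4}$$

This root is analytic in $\epsilon^2$. If $j<j'$, this follows from the implicit function theorem. If $j=j'$, the Weierstrass preparation theorem reduces (4.4) to a quadratic in $n$ with analytic coefficients. The contraction argument gives a real root for both signs of $\epsilon^2$. The discriminant is thus non-negative, and so it is the square of an analytic function.

## 5 Asymptotic Euler buckling

Take a unit vector $a$ with $Ja=ja$, write $d=d_a$ and $\eta=Y/G$, and expand
$$w=a\cdot X+tw_1+t^2w_2+\dots,\qquad v=a+tv_1+t^2v_2+\dots,\qquad \tau=YT+O(t),\qquad \Sigma=YS+O(t).$$
From now on $s=\mathrm{tr}\,S/2$, and $\mathbf n$ is the normal to $\partial\Omega$.

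At leading order $v_1=\omega X^\perp-\nu d$, and $T$ solves Saint-Venant's flexure problem,
$$\eta T=\nabla w_1-v_1,\qquad \mathrm{div}\,T=a\cdot X,\qquad T\cdot\mathbf n=0,\qquad \langle T\cdot X^\perp\rangle=0. \tag{5.1}$$
The stress $S$ solves the plane problem
$$Y\mathbb AS=\nabla^sv_2+\nu w_1\mathrm{Id},\qquad -\mathrm{div}\,S=T+ja,\qquad S\mathbf n=0. \tag{5.2}$$
The additive constant in $w_1$ is fixed by $\langle w_1+2\nu s\rangle=0$.

The coefficient of $t$ in (4.3) is $Y\langle2(a\cdot X)w_1+\eta|T|^2\rangle$. Multiplying the first equation of (5.1) by $T$ gives $\langle\eta|T|^2\rangle=\langle\nu T\cdot d-(a\cdot X)w_1\rangle$. The coefficient is therefore $-Yjb$, with
$$jb=\langle\eta|T|^2-2\nu T\cdot d\rangle. \tag{5.3}$$
By (5.1), $T$ minimizes this average under its three static conditions. Hence $j\,\partial b/\partial\eta=\langle|T|^2\rangle$.

The coefficient of $t^2$ in (4.3) is
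$$Y\big\langle w_1^2+2(a\cdot X)w_2+2T\cdot(\nabla w_2-v_2)+YS:\mathbb AS\big\rangle-p\langle|v_1|^2\rangle.$$
The terms in $w_2$ cancel by (5.1). Testing (5.2) with $v_2$ gives $\langle T\cdot v_2\rangle=\langle YS:\mathbb AS-2\nu sw_1\rangle$. At $p=Yj$ the coefficient is thus $Yj\beta$, with
$$j\beta=\big\langle w_1^2+4\nu sw_1-YS:\mathbb AS-j|v_1|^2\big\rangle. \tag{5.4}$$

Suppose that $j<j'$, and let $T',d'$ belong to the other principal direction. The off-diagonal entry of $M$ is then $-Y\mathcal Bt+O(t^2)$, where $\mathcal B=\langle\eta T\cdot T'-\nu T\cdot d'-\nu T'\cdot d\rangle$. It shifts the lower eigenvalue at order $t^2$, and we account for this by subtracting $\mathcal B^2/[j(j'-j)]$ from $\beta$. This term vanishes for mirror-symmetric sections.

It remains to allow for the pre-strain. Define $f_1,f_2,b_1$ by
$$f=\frac{\lambda_\perp^2\hat W''}{\lambda E}=1+f_1q+f_2q^2+O(q^3),\qquad \frac{\lambda_\perp^2}{\lambda^2}\,b(\lambda)=b+b_1q+O(q^2).$$
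From here on $b$, $\beta$, $\nu$ and $T$ are evaluated at $\lambda=1$, and $f_1=1+2\nu-\alpha_3$. Condition (4.4) becomes
$$n=jf\,[1-(b+b_1q)\epsilon^2+\beta\epsilon^4+O(\epsilon^6)],\qquad q=\epsilon^2n.$$
Solving by iteration gives our first result.

**Theorem 1.** *For all sufficiently large $L$, the second variation is positive, modulo rigid motions, for $0\le N<N_{\rm cr}$, and is indefinite just above $N_{\rm cr}$. The critical modes are flexural, with $m=1$. The ratio $N_{\rm cr}/N_E$ is a convergent power series in $\epsilon^2$,*
$$N_{\rm cr}=N_E\,[1+c_1\epsilon^2+c_2\epsilon^4+O(\epsilon^6)],$$
$$c_1=(1+2\nu-\alpha_3)j-b,\qquad c_2=c_1^2-b^2+\beta+f_2j^2-b_1j. \tag{5.5}$$
*If $j=j'$, the direction $a$ is the one that minimizes $c_1$, and then $c_2$.*

## 6 Nonlinear Euler buckling for fourth-order elasticity

### 6.1 Incompressible solids

For an incompressible solid $f=\hat W''/(\lambda^2E)$, and $\eta=-\lambda(1-\lambda^3)\hat W''/\hat W'=3-(6+3\alpha_3/2)q+O(q^2)$. Therefore
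$$f_2=3-\alpha_3+\tfrac12(\alpha_4-\alpha_3^2),\qquad jb_1=3jb-(6+\tfrac32\alpha_3)\langle|T|^2\rangle. \tag{6.1}$$
Both corrections are thus determined by the section and by the uniaxial stress–strain curve.

With $\mathbf E$ the Green strain, the general fourth-order energy [13] is
$$W=\mu\,\mathrm{tr}\,\mathbf E^2+\frac{\mathcal A}{3}\,\mathrm{tr}\,\mathbf E^3+\mathcal D\,(\mathrm{tr}\,\mathbf E^2)^2.$$
It gives $\alpha_3=\mathcal A/(2\mu)$ and $\alpha_4=14+(6\mathcal A+18\mathcal D)/\mu$.

### 6.2 Tubes

Consider a tube with radii $A<B$, and measure lengths in units of $B$, so that $\epsilon=\pi B/L$. Put
$$h=A^2/B^2,\qquad \sigma=1+h,\qquad \sigma_2=1+h+h^2,\qquad \ell=\frac{\ln(1/h)}{1-h}.$$
In polar coordinates $(r,\vartheta)$, the averages of $r^2,r^4,r^6$ are $\sigma/2$, $\sigma_2/3$, $\sigma(\sigma^2-2h)/4$. Those of $r^{-2},r^{-4},r^{-6}$ are $\ell$, $1/h$, $\sigma/(2h^2)$. In particular $j=\sigma/4$.

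With $\chi=(3-2\nu/\eta)/8$, the solution of (5.1) is $\omega=0$ and
$$T_r=\chi(r^2-\sigma+h/r^2)\cos\vartheta,\qquad T_\vartheta=[(1-3\chi)r^2+\chi(\sigma+h/r^2)]\sin\vartheta,$$
$$w_1=\bar w\cos\vartheta,\qquad \bar w=\eta[(\chi-\tfrac14)r^3-\chi\sigma r-\chi h/r].$$
Inserting this into (5.3), with $\eta=2(1+\nu)$, gives
$$b=\frac{7+12\nu+4\nu^2}{12(1+\nu)}\,\sigma+\frac{5+6\nu+2\nu^2}{3(1+\nu)}\,\frac h\sigma .$$
This is $Ej/\mu$ divided by the known shear coefficient of a tube [14]. It gives $c_1$ for every compressible tube, and for $h=0$ we recover the result of [4].

Now let the tube be incompressible. Then $\chi=1/3$, $jb=(7\sigma^2+17h)/36$ and $\langle|T|^2\rangle=(4\sigma^2+11h)/54$. Write
$$s=\bar s\cos\vartheta,\qquad \tfrac12(S_{11}-S_{22})+\mathrm iS_{12}=D_1e^{\mathrm i\vartheta}+D_3e^{3\mathrm i\vartheta}.$$
Problem (5.2) consists of two equilibrium equations and one compatibility equation,
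$$\tfrac12(\bar s'-\bar s/r)+D_3'+3D_3/r=-\frac{r^2}6-\frac h{3r^2},\qquad \tfrac12(\bar s'+\bar s/r)+D_1'+D_1/r=\frac{\sigma-2r^2}{12},$$
$$\Big(r\frac{d}{dr}-1\Big)(\bar w+3D_1+3D_3)=-12D_3,$$
with $D_1=D_3=-\bar s/2$ on both faces. Substitution shows that the solution is
$$24\bar s=-r^3+\Big(2\sigma+\frac{16h}\sigma\Big)r-\frac{5h}r,\qquad 48D_1=-r^3-\frac{16h}{\sigma}r+\frac{3h}r,\qquad 48D_3=-r^3-\frac{13h}r+\frac{16h^2}{\sigma r^3}.$$
Since $YS:\mathbb AS$ has mean $3\langle D_1^2+D_3^2\rangle$, the four terms of (5.4) are given by
$$\begin{aligned}
1536\langle w_1^2\rangle&=268\sigma^3+1448\sigma h+768h^2\ell,\\
1536\langle2sw_1\rangle&=-36\sigma^3-\tfrac13(800\sigma h+3328h^2/\sigma)+320h^2\ell,\\
1536\langle YS:\mathbb AS\rangle&=\sigma^3+\tfrac13(118\sigma h-1792h^2/\sigma)+356h^2\ell,\\
1536\,j\langle|v_1|^2\rangle&=8\sigma^3-8\sigma h.
\end{aligned}$$
Hence $384\beta=223\sigma^2+1150h-512h^2/\sigma^2+732h^2\ell/\sigma$. Equations (5.5) and (6.1) now yield
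$$c_1=-\Big(\frac5{18}+\frac{\alpha_3}4\Big)\sigma-\frac{17h}{9\sigma},$$
$$c_2=\frac{13+24\alpha_3+4\alpha_3^2+4\alpha_4}{128}\,\sigma^2+\frac{175+240\alpha_3}{192}\,h-\frac{4h^2}{3\sigma^2}+\frac{61h^2\ell}{32\sigma}. \tag{6.2}$$

Mooney–Rivlin solids have $\mathcal D=-\mu-\mathcal A/2$, that is $\alpha_4=-4-6\alpha_3$. In that case (6.2) agrees term by term with the load formula of [3], including the logarithm. For a general solid, that formula must be increased by
$$9N_Ej^2\epsilon^4\,\frac{\mu+\mathcal A/2+\mathcal D}{\mu}.$$
The second correction is therefore not determined by third-order elasticity. For instance, a Gent solid with locking parameter $J_m$ has the same third-order constants as a neo-Hookean solid, but its $c_2$ is larger by $9j^2/J_m$.

## 7 Post-buckling

We now assume that $\Omega$ is smooth and symmetric under $X_2\to-X_2$, and that the buckling direction is the $X_1$-axis. We consider deformations with the same mirror symmetry. The unit vectors along $X_1$ and $Z$ are $\mathbf i_1$ and $\mathbf i_3$.

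### 7.1 The bifurcating branch

Let $\mathbf x$ be the deformation and $\bar\lambda$ the distance between the platens divided by $L$. By reflection in the platens, we seek $\mathbf x-\bar\lambda Z\mathbf i_3$ in $H^3$, with period $2L$, even lateral components and an odd axial component. The pressure, if present, is even and lies in $H^2$. Lateral translations are removed. Equilibria are the critical points of
$$\Pi=\frac1{2L}\int_0^{2L}\!\!\int_\Omega W\,dX\,dZ+N\bar\lambda,$$
with the multiplier term added when $K=\infty$.

Since $H^2$ is an algebra, the equilibrium equations are analytic. Near $\lambda=1$ their linearization is a small perturbation of the Lamé or Stokes traction problem. It is thus elliptic [15] and formally self-adjoint, hence Fredholm of index zero. By Section 4, its kernel at $N_{\rm cr}$ is spanned by the Euler mode.

Let $a$ now denote the coefficient of $\cos\epsilon Z$ in $\langle x_1\rangle$. The Lyapunov–Schmidt reduction gives an analytic function
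$$\Phi(a,N)=\Phi_0(N)+\Phi_2(N)a^2+\Phi_4(N)a^4+\dots,$$
whose critical points in $a$ are the nearby equilibria. It is even in $a$ because of the shift $Z\to Z+L$. Sections 3 and 4 give $\Phi_2=E|\Omega|\epsilon^4(\mathcal M_{11}-n)/(4\lambda)$. At the critical load, therefore,
$$\Phi_2'=-\frac{\epsilon^2}{4\lambda}\,[1-f_1j\epsilon^2+O(\epsilon^4)]=-\frac{\epsilon^2}4\,[1+(\alpha_3-2\nu)j\epsilon^2+O(\epsilon^4)]. \tag{7.1}$$

This does not vanish, so a unique analytic branch bifurcates, with $N-N_{\rm cr}=-2\Phi_4a^2/\Phi_2'+O(a^4)$. Along it $\bar\lambda=\partial_N\Phi$. Provided $\Phi_4\ne0$, as we verify below,
$$\lambda(N)-\bar\lambda=-\Phi_2'a^2+O(a^4)=\mathcal C\,(N-N_{\rm cr})+O(a^4),\qquad \mathcal C=\frac{(\Phi_2')^2}{2\Phi_4}. \tag{7.2}$$
The compliance $\mathcal C$ is a property of the branch itself, so we may compute it in any coordinates.

### 7.2 Reduction to a rod

Let $R(\theta)$ be the rotation about the $X_2$-axis with $R\mathbf i_1=\cos\theta\,\mathbf i_1+\sin\theta\,\mathbf i_3$. Write
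$$\mathbf x=\mathbf x_0(Z)+R(\theta(Z))(X+\psi),\qquad \langle\psi\rangle=0,\qquad \langle X_1\psi_3\rangle=0,\qquad R^T\mathbf x_0'=\mathbf i_3+\gamma.$$
Here $\mathbf x_0=\langle\mathbf x\rangle$, and $\theta$ gives the direction of $\langle X_1\mathbf x\rangle$. This is an analytic change of variables near the homogeneous state, and $\theta$ is odd in $Z$.

With $\kappa=\theta'$, the deformation gradient $F$ satisfies
$$R^TF=\mathrm{Id}+\big(\nabla\psi\ \big|\ \gamma+\kappa(X_1+\psi_1)\mathbf i_3-\kappa\psi_3\mathbf i_1+\partial_Z\psi\big).$$
The load term in $\Pi$ is the mean of $N\cos\theta+N_t\gamma_3+N_s\gamma_1$, where $N_t=N\cos\theta$ and $N_s=N\sin\theta$.

We eliminate $y=(\gamma,\psi,\text{pressure})$, treating $\kappa$, $N_t$ and $N_s$ as given functions. Assign weight one to $\kappa$ and to $\partial_Z$, and weight two to $N_t$ and $N_s$. The leading operator in the equations for $y$ is that of linear elasticity on one section, with strain $\mathrm{sym}(\nabla\psi\,|\,\gamma)$.

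This operator is invertible, as in Section 4. Indeed, zero strain forces $\gamma_3=0$, a rigid $\psi_\perp$, and $\psi_3=-\gamma_1X_1$, and the constraints and the mirror symmetry then give $\psi=0$ and $\gamma=0$. We can therefore solve for $y$ weight by weight. The reduced energy density is $N\cos\theta$ plus a series of monomials, of degree at least two, in $\kappa,N_t,N_s$ and their derivatives.

This series converges in the sense that we need. The term of order $a^2$ in the solution contains only the harmonics 0 and 2, and the terms up to that order determine the reduced energy to fourth order. So it suffices to take
$$\theta=\theta_0\sin\xi+\theta_2\sin2\xi,\qquad \xi=\epsilon Z,$$
with $\theta_2=O(\theta_0^2)$. Each Taylor coefficient of $y$ in $(\theta_0,\theta_2)$ involves finitely many harmonics, on which $\partial_Z=\epsilon\partial_\xi$ is bounded. It solves a linear problem whose operator differs from the sectional one by $O(|\epsilon|+|N|)$. It is thus analytic in $(\epsilon,N)$, and its power series is the expansion by weight.

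The functions $\kappa$ and $N_t$ are even in $Z$, and $N_s$ is odd. A monomial therefore has zero mean unless the number of derivatives plus the number of factors $N_s$ is even. For the surviving monomials, the parity in $\theta$ equals the parity of the weight. Up to weight four, and up to integration by parts, they are
$$\kappa^2;\qquad \kappa^3,\ \kappa N_t;\qquad \kappa^4,\ \kappa^2N_t,\ N_t^2,\ N_s^2,\ N_s\kappa',\ \kappa'^2.$$
Moreover, $\kappa N_t$ is a total derivative, $N_s\kappa'$ has the same mean as $-\kappa^2N_t$, and $N_t^2=N^2-N_s^2$.

The pure powers of $\kappa$ are found by taking $\kappa$ constant and $N_t=N_s=0$. They form the energy of *pure bending*, which we write as
$$EI\big(\tfrac12\kappa^2+\tfrac13g_3\kappa^3+\tfrac14g_4\kappa^4+\dots\big).$$
Let $\varrho=N/N_E$, and let dots denote $d/d\xi$. Up to a function of $N$, the reduced energy divided by $N_E$ is the mean of
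$$\tfrac12\dot\theta^2+\varrho\cos\theta+\tfrac13\epsilon g_3\dot\theta^3+\epsilon^2\big(\tfrac14g_4\dot\theta^4+z_1\varrho\,\dot\theta^2\cos\theta+z_2\varrho^2\sin^2\theta+z_3\ddot\theta^2\big)+O(\epsilon^3). \tag{7.3}$$
The constants $z_1,z_2,z_3$ depend on the section and the solid. As we show next, they need not be computed.

### 7.3 The amplitude equation

In the mean of (7.3), the relevant coefficients are
$$\begin{aligned}
\theta_0^2:&\quad \tfrac14\big[1-\varrho+2\epsilon^2(z_1\varrho+z_2\varrho^2+z_3)\big]+O(\epsilon^4),\\
\theta_0^4:&\quad \tfrac1{64}\big[\varrho+\epsilon^2(6g_4-4z_1\varrho-8z_2\varrho^2)\big]+O(\epsilon^4),\\
\theta_2^2:&\quad \tfrac14(4-\varrho)+O(\epsilon^2),\\
\theta_0^2\theta_2:&\quad \tfrac12\epsilon g_3+O(\epsilon^3).
\end{aligned}$$
By the parity rule, the last is odd in $\epsilon$ and the others are even. At the critical value $\varrho_c=1+O(\epsilon^2)$, eliminating $\theta_2$ adds $-\epsilon^2g_3^2/12$ to the coefficient of $\theta_0^4$. Define
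$$\Gamma=6g_4-\tfrac{16}3g_3^2.$$
With $\theta_0$ as the amplitude, and with relative errors $O(\epsilon^4)$, we obtain
$$\Phi_2'=-\tfrac14\big[1-2\epsilon^2(z_1+2z_2)\big],\qquad \Phi_4=\frac{N_{\rm cr}}{64}\big[1+\epsilon^2(\Gamma-4z_1-8z_2)\big].$$
In particular $\Phi_4\neq0$. The constants $z_i$ cancel from the compliance, which is
$$\mathcal C=\frac2{N_{\rm cr}}\big[1-\Gamma\epsilon^2+O(\epsilon^4)\big].$$
We combine this with (7.1), (7.2) and $-\lambda'(N_{\rm cr})=[j\epsilon^2+O(\epsilon^4)]/N_{\rm cr}$ to reach our second result.

**Theorem 2.** *Under the assumptions of this section, and for each sufficiently large $L$, a unique analytic branch of mirror-symmetric three-dimensional equilibria bifurcates at $N_{\rm cr}$. Along it,*
$$\frac N{N_{\rm cr}}=1+\frac{\epsilon^2a^2}8\Big[1+\big(\Gamma+(\alpha_3-2\nu)j\big)\epsilon^2+O(\epsilon^4)\Big]+O(a^4),$$
*and the initial post-buckling stiffness is*
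$$-\frac{dN}{d\bar\lambda}=\frac{N_{\rm cr}}2\Big[1+\Big(\Gamma-\frac j2\Big)\epsilon^2+O(\epsilon^4)\Big]. \tag{7.4}$$
*Both brackets are convergent power series in $\epsilon^2$.*

Transverse shear, which enters the critical load through $b$, is absent from both corrections.

### 7.4 Pure bending

To find $\Gamma$, take $\kappa$ constant and $N_t=N_s=0$. Then $\psi_3=\gamma_1=0$, and the section is deformed in its plane by
$$X\mapsto X-\kappa\nu d+\kappa^2U+O(\kappa^3),\qquad d=d_{\mathbf i_1}.$$
With $\gamma_3=\kappa^2e+\kappa^3e'+\dots$, the axial stretch is
$$\lambda_3=1+\kappa X_1+\kappa^2\Lambda+\kappa^3(U_1+e')+O(\kappa^4),\qquad \Lambda=e-\nu d_1.$$
The first-order map is conformal. Hence, to order $\kappa^2$, the in-plane stretches satisfy
$$(\lambda_1-\lambda_2)^2=2\kappa^4|\mathrm{dev}\nabla^sU|^2,\qquad \lambda_1+\lambda_2-2\lambda_\perp(\lambda_3)=\kappa^2\Theta,$$
$$\Theta=\mathrm{div}\,U+\nu^2X_2^2+2\nu\Lambda-\lambda_\perp''(1)X_1^2.$$
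It follows that
$$W=\hat W(\lambda_3)+\tfrac12\kappa^4\big(2\mu|\mathrm{dev}\nabla^sU|^2+K\Theta^2\big)+O(\kappa^5).$$
The constant $e'$ drops out because $\langle X_1\rangle=0$. Collecting powers of $\kappa$, we find
$$jg_3=\big\langle\tfrac12\alpha_3X_1^3-3\nu X_1d_1\big\rangle,$$
$$\frac{jg_4}4=\min_{U,e}\Big\langle\frac{\Lambda^2}2+X_1U_1+\frac{\alpha_3}2X_1^2\Lambda+\frac{\alpha_4}{24}X_1^4+\frac{2\mu|\mathrm{dev}\nabla^sU|^2+K\Theta^2}{2E}\Big\rangle. \tag{7.5}$$
This is a single linear plane problem. When $K=\infty$, it is subject to $\Theta=0$, that is $\mathrm{div}\,U=X_1^2-X_2^2/2-e$ for a section with $\langle X_1^2\rangle=\langle X_2^2\rangle$.

### 7.5 Tubes

For an incompressible tube, $g_3=0$ and $\Lambda=e-\tfrac14r^2\cos2\vartheta$. The part of (7.5) that involves neither $U$ nor $e$ is $\langle r^4\rangle(1-2\alpha_3+\alpha_4)/64$. Write
$$U_1+\mathrm iU_2=Ve^{\mathrm i\vartheta}+V_+e^{3\mathrm i\vartheta}+V_-e^{-\mathrm i\vartheta}.$$

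For the axisymmetric part, the constraint gives $V=r^3/16-er/2+C/r$. Its contribution to (7.5), with the other terms in $e$, is
$$\frac{e^2}2+\frac{(\alpha_3-1)\sigma e}8+\frac{13\langle r^4\rangle}{384}+\frac{5C}{12}+\frac{2C^2}{3h}.$$
The minimum over $e$ and $C$ is $13\langle r^4\rangle/384-\sigma^2(\alpha_3-1)^2/128-25h/384$.

The ovalizing part carries a mean stress $E\bar s\cos2\vartheta$ and a deviator $E(D_0+D_4e^{4\mathrm i\vartheta})$, where $3D_0=V_-'+V_-/r$ and $3D_4=V_+'-3V_+/r$. The constraint and the equilibrium equations are
$$V_+'+3V_+/r+V_-'-V_-/r=\tfrac34r^2,$$
$$\tfrac12(\bar s'-2\bar s/r)+D_4'+4D_4/r=0,\qquad \tfrac12(\bar s'+2\bar s/r)+D_0'=r/2,$$
with $D_0=D_4=-\bar s/2$ on both faces. With $\Delta=(1-h)^2$, the solution is
$$\Delta\bar s=\frac{h\sigma_2}{2r^2}-\frac{3hr^2}2,\qquad \Delta V_+=\frac{\sigma^2-10h}{16}r^3-\frac{3h\sigma_2}{8r}+\frac{3\sigma h^2}{8r^3},$$
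$$\Delta V_-=\frac{3(\sigma^2+2h)}{16}r^3-\frac{3\sigma\sigma_2}8r-\frac{3h\sigma_2}{8r}.$$
By virtual work, its contribution to (7.5) is
$$\tfrac14\langle rV_-\rangle-\tfrac3{16}\langle r^2\bar s\rangle=-\frac{\sigma_2(\sigma^2+2h)}{32\Delta}.$$

Adding the three contributions and multiplying by $24/j$ gives
$$\Gamma=-\frac{3\sigma}4(\alpha_3-1)^2+\frac{\sigma_2(19-12\alpha_3+6\alpha_4)}{12\sigma}-\frac{25h}{4\sigma}-\frac{3\sigma_2(\sigma^2+2h)}{\sigma(1-h)^2}. \tag{7.6}$$
Here a fourth-order constant appears already in the first correction. For a solid neo-Hookean cylinder, $h=0$, $\alpha_3=-2$ and $\alpha_4=8$. Then $\Gamma=-13/6$, and
$$-\frac{dN}{d\bar\lambda}=\frac{N_{\rm cr}}2\Big[1-\frac{55\pi^2}{24}\frac{B^2}{L^2}+O\Big(\frac{B^4}{L^4}\Big)\Big].$$

For thin tubes the last term of (7.6) dominates. In dimensional form it gives $g_4\sim-9B^4/[8(B-A)^2]$, which is Brazier's ovalization law [16] at $\nu=1/2$. The two-term truncation of (7.4) then changes sign at $L\approx(3\sqrt3\,\pi/2)B^2/(B-A)$, which suggests that Euler buckling is subcritical in shorter tubes. This threshold is an extrapolation and is not proved, because our remainders are not uniform in the wall thickness.

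## 6.1 and 7.4 in perspective: Conclusion

The mean deflection reduces the stability of a long prism to an analytic $2\times2$ problem, with no need for an exact incremental solution. It shows that Euler's mode is the first to appear, that the expansion of its load converges, and that two corrections follow from two linear problems on the section. One further linear problem, for pure bending, gives the first correction to the amplitude equation. For incompressible tubes, (6.2) and (7.6) give all these coefficients for every wall thickness and every isotropic strain energy.

The results concern sliding ends, small amplitudes, and lengths above a bound that depends on the section and that we have not estimated. Estimates uniform in the wall thickness would be needed to prove the subcritical transition suggested by (7.6).

## References

1. E. W. Wilkes, *Q. J. Mech. Appl. Math.* 8 (1955), 88–100.
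2. R. L. Fosdick and R. T. Shield, *Arch. Rational Mech. Anal.* 12 (1963), 223–248.
3. A. Goriely, R. Vandiver and M. Destrade, Nonlinear Euler buckling, *Proc. R. Soc. A* 464 (2008), 3003–3019.
4. R. De Pascalis, M. Destrade and A. Goriely, *J. Elasticity* 102 (2011), 191–200.
5. W. Scherzinger and N. Triantafyllidis, Asymptotic analysis of stability for prismatic solids under axial loads, *J. Mech. Phys. Solids* 46 (1998), 955–1007.
6. Y. Chen and L. Jin, From continuous to snapping-back buckling, *Int. J. Non-Linear Mech.* 125 (2020).
7. H.-H. Dai et al., Pitchfork and octopus bifurcations in a hyperelastic tube subjected to compression, *Math. Mech. Solids* 20 (2015).
8. Y. Zhou, Y. Chen and L. Jin, Three-dimensional postbuckling analysis of thick hyperelastic tubes, *J. Mech. Phys. Solids* 173 (2023).
9. S. S. Antman, *Nonlinear Problems of Elasticity*, Springer, 1995.
10. A. Mielke, Saint-Venant's problem and semi-inverse solutions in nonlinear elasticity, *Arch. Rational Mech. Anal.* 102 (1988), 205–229.
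11. B. Audoly and C. Lestringant, Asymptotic derivation of high-order rod models from non-linear 3D elasticity, *J. Mech. Phys. Solids* 148 (2021).
12. R. W. Ogden, *Non-Linear Elastic Deformations*, Ellis Horwood, 1984.
13. M. F. Hamilton, Y. A. Ilinskii and E. A. Zabolotskaya, *J. Acoust. Soc. Am.* 116 (2004), 41–44.
14. J. R. Hutchinson, Shear coefficients for Timoshenko beam theory, *J. Appl. Mech.* 68 (2001), 87–92.
15. S. Agmon, A. Douglis and L. Nirenberg, *Comm. Pure Appl. Math.* 17 (1964), 35–92.
16. L. G. Brazier, *Proc. R. Soc. A* 116 (1927), 104–114.
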